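\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Orb}{\operatorname{Orb}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Times two, three, five orbits: a short proof]
{A short proof of the density of times two, three, five orbits on $\T^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{37C85, 37A45, 11J71}
\keywords{Furstenberg's theorem, diagonal actions, dense orbits}

\begin{abstract}
We give a short proof of Han Yu's theorem that the
$\times2,\times3,\times5$ orbit of $(x,y)$ is dense in $\T^2$ exactly when
$1,x,y$ are linearly independent over $\mathbb{Q}$. A non-dense orbit is shown
to satisfy a linear inequality between its two coordinates, and using this
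inequality twice gives a contradiction. The only result we quote in the proof
is Furstenberg's theorem on the circle.
\end{abstract}
\maketitle

\section{Introduction and backgrounds}

\subsection{Backgrounds}
This note concerns orbits on tori under multiplication by several integers. On
the circle $\T=\mathbb{R}/\mathbb{Z}$ they are described by
\cite[Theorem IV.1]{F67}, of which \cite{Bo94} gives an elementary proof.

\begin{thm}[Furstenberg]\label{FUR}
Let $b,b'\geq2$ be integers with $\log b/\log b'\notin\mathbb{Q}$. If
$E\neq\T$ is a closed subset of $\T$ with $bE\subset E$ and $b'E\subset E$,
then $E$ consists of finitely many rational points.
\end{thm}

Berend \cite{B83} determined the commutative semigroups of endomorphisms of
$\T^d$ whose proper closed invariant sets are all finite. For $d\geq2$, scalar
multiplications are not among them, since they preserve every subtorus. Meiri
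and Peres \cite{MP99} showed that closed $\times2,\times3$ invariant subsets of
$\T^d$ nevertheless have integer Hausdorff dimension. In the other direction,
Maucourant \cite[Theorem 2]{M10} found a point of $\T^6$ which lies in no
proper rational affine subspace and has a non-dense $\times2,\times3,\times5$
orbit. Lindenstrauss and Wang \cite{LW12} classified the orbit closures in
$\T^d\times\T^d$ for totally irreducible Cartan actions of rank at least three
by automorphisms. They also announced an analogue on $\T^2$ for three pairwise
coprime integers.

\subsection{The main result}
Put
\[
S=\{2^i3^j5^k: i,j,k\geq0\},\qquad \Orb(x,y)=\{(sx,sy):s\in S\}\subset\T^2.
\]
We give a new proof of the following result, which is
\cite[Theorem 1.7]{Y20}.

\begin{thm}[Yu]\label{MAIN}
The set $\Orb(x,y)$ is dense in $\T^2$ if and only if $1,x,y$ are linearly
independent over $\mathbb{Q}$.
\end{thm}

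The proof is completed in Section \ref{final}. Its main step is that, if $x$ is
irrational and $\Orb(x,y)$ is not dense, then for some integer $M\geq1$ and
some $C>0$,
\begin{equation}\label{KEY}
\|Msy\|\leq C\|sx\|\qquad\text{for all }s\in S,
\end{equation}
where $\|\cdot\|$ is the distance to the nearest integer. Thus the orbit of
$(x,My)$ cannot approach the origin vertically. It does approach the origin in
some direction, and a change of variables makes that direction vertical.

\begin{rem}
The only earlier proof known to us is Yu's, which also rests on Theorem
\ref{FUR}. It studies the directions in which the orbit approaches rational
points. Supposing that there are finitely many, it confines the rational points
of the orbit closure to a finite system of lines, and then tracks pre-images
through a chain of rhombi adapted to those lines. Inequality \eqref{KEY}
replaces the counting of directions, the system of lines and the rhombi.
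\end{rem}

\begin{rem}
We use no lemma of \cite{Y20}, but we owe three ideas to that paper. The first
is to discard one prime and apply Theorem \ref{FUR} to the other two on a
vertical fibre \cite[Lemma 5.1]{Y20}; for invariant fibres see also
\cite[Section 2]{FHK24}. The second is to move backwards along the orbit
\cite[Lemma 5.3]{Y20}, which we do in one step by reducing a fraction. The
third, going back to Furstenberg, is to magnify a sequence tending to the
origin \cite[Lemma 4.2]{Y20}.
\end{rem}

\section{Notations}
\begin{itemize}
\item A real number and its class in $\T$ are denoted by the same letter. The
\emph{order} of a rational point of $\T$ is its denominator in lowest terms.
\item For $u\in\T$ and an integer $n\geq1$ we have $\|nu\|\leq n\|u\|$, with
equality when $n\|u\|\leq1/2$. We use this without comment.
\item The \emph{fibre} of $A\subset\T^2$ over $r\in\T$ is
$A_r=\{v\in\T:(r,v)\in A\}$.
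\end{itemize}

\section{Two standard facts}

The first fact is the non-lacunarity of $S$, see \cite[Lemma IV.1]{F67}.

\begin{lma}\label{SCALE}
If $0<\epsilon_n\to0$, then there are $t_n\in S$ with $t_n\epsilon_n\to1$.
\end{lma}
\begin{proof}
Let $\delta>0$. Since $\log3/\log2$ is irrational, there is $J$ such that the
numbers $j\log3$, $0\leq j\leq J$, are $\delta$-dense modulo $\log2$. Hence
every sufficiently large real number is within $\delta$ of $\log t$ for some
$t\in S$. Choose $t_n\in S$ with $\log t_n$ nearest to $-\log\epsilon_n$.
\end{proof}

The second fact allows us to change variables.

\begin{lma}\label{CHANGE}
Let $L$ be a $2\times2$ integer matrix with $\det L\neq0$. If $\Orb(x,y)$ is
not dense, then neither is $\Orb(L(x,y))$.
\end{lma}
\begin{proof}
Let $A=\overline{\Orb(x,y)}$. If $\Orb(L(x,y))$ is dense, then $L(A)=\T^2$, so
the translates of $A$ by the finite kernel of $L\colon\T^2\to\T^2$ cover
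$\T^2$. The closed set $A$ therefore contains an open square $U$, and
$A\supset2^jU=\T^2$ for large $j$.
\end{proof}

\section{Finite fibres}

Expansion by a single integer turns information about one fibre into an
inequality on the whole set.

\begin{lma}\label{FIBRE}
Let $b\geq2$ and $M\geq1$ be integers, and let $A\subset\T^2$ be closed with
$bA\subset A$. Suppose that $r\in\T$ satisfies $br=r$, and that $Mv=0$ for all
$v\in A_r$. Then there is $C>0$ such that
\[
\|Mv\|\leq C\|u-r\|\qquad\text{for all }(u,v)\in A.
\]
\end{lma}
\begin{proof}
The compact set $K=\{(u,v)\in A:\|Mv\|\geq1/(2b)\}$ misses $\{r\}\times\T$, so
there is $\delta>0$ with $\|u-r\|\geq\delta$ on $K$. Given $(u,v)\in A$ with
$\|Mv\|>0$, choose $j\geq0$ such that $1/(2b)\leq b^j\|Mv\|\leq1/2$. Then
$(b^ju,b^jv)\in K$. As $b^jr=r$, we get
\[
\delta\leq\|b^j(u-r)\|\leq b^j\|u-r\|\leq\frac{\|u-r\|}{2\|Mv\|}.
\]
So we can take $C=1/(2\delta)$.
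\end{proof}

\section{Reduced fractions and the final step}\label{final}

We now prove \eqref{KEY}. This is the only place where three primes are needed.

\begin{lma}\label{MAINLEMMA}
If $x$ is irrational and $\Orb(x,y)$ is not dense, then \eqref{KEY} holds for
some integer $M\geq1$ and some $C>0$.
\end{lma}
\begin{proof}
Let $A=\overline{\Orb(x,y)}$. The set $V=\{r\in\T:A_r=\T\}$ is closed,
$S$-invariant and different from $\T$, so it is finite by Theorem \ref{FUR}.
Fix $k\geq1$ so large that $V$ is disjoint from the finite set
\[
R=\{r\in\T: r\text{ has order }2^k,\ 3^k\text{ or }5^k\}.
\]
Let $r\in R$ have order $p^k$. Each of the two primes in
$\{2,3,5\}\setminus\{p\}$ has a power, greater than $1$, which is congruent to
$1$ modulo $p^k$. These two powers fix $r$, so they preserve the closed set
$A_r\neq\T$. By Theorem \ref{FUR}, $A_r$ is a finite set of rational points.
Let $M$ be a common denominator for all points of all the fibres $A_r$,
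$r\in R$. Lemma \ref{FIBRE} gives $C>0$ such that
\begin{equation}\label{NEAR}
\|Mty\|\leq C\|tx-r\|\qquad\text{for all }t\in S,\ r\in R.
\end{equation}
Since $x$ is irrational, we may enlarge $C$ so that $C\|qx\|\geq1/2$ for every
positive divisor $q$ of $30^k$.

Now let $s\in S$, and regard $x$ as a real number. Take a multiple of $1/s$
nearest to $x$ and write it in lowest terms as $a/q$. Then $q\mid s$ and
\[
\|sx\|=s\,|x-a/q|.
\]
If $q\mid30^k$, then
\[
\|Msy\|\leq1/2\leq C\|qx\|\leq Cq\,|x-a/q|\leq C\|sx\|.
\]
Otherwise $q=p^kt$ with $p\in\{2,3,5\}$ and $t\in S$. The point $r=a/p^k=ta/q$
lies in $R$, and $s/t$ is an integer. Hence \eqref{NEAR} gives
\[
\|Msy\|\leq\frac st\,\|Mty\|\leq C\,\frac st\,\Bigl|tx-\frac{ta}{q}\Bigr|
=C\|sx\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
If $mx+ny\in\mathbb{Z}$ for integers $(m,n)\neq(0,0)$, then the orbit lies in
the proper closed subgroup $\{(u,v):mu+nv=0\}$ of $\T^2$, so it is not dense.

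Suppose now that $1,x,y$ are linearly independent over $\mathbb{Q}$ and that
$\Orb(x,y)$ is not dense. Take $M,C$ from Lemma \ref{MAINLEMMA}. By Theorem
\ref{FUR} the set $Sx$ is dense in $\T$. Together with \eqref{KEY}, this gives
$s_n\in S$ and real numbers $\epsilon_n,\eta_n$ with
\[
(s_nx,Ms_ny)=(\epsilon_n,\eta_n)\ \text{ in }\T^2,\qquad
0<\epsilon_n\to0,\qquad|\eta_n|\leq C\epsilon_n.
\]
Passing to a subsequence, we may assume that
$\eta_n/\epsilon_n\to\lambda\in\mathbb{R}$.

The slope $\lambda$ is an integer. Indeed, by Lemma \ref{SCALE} there are
$t_n\in S$ with $t_n\epsilon_n\to1$, and then $t_n\eta_n\to\lambda$. Taking
$s=t_ns_n$ in \eqref{KEY} gives $\|t_n\eta_n\|\leq C\|t_n\epsilon_n\|\to0$, so
$\|\lambda\|=0$.

Put $w=My-\lambda x$. Then $w$ is irrational by linear independence, and
$\Orb(w,x)$ is not dense by Lemma \ref{CHANGE}. Apply Lemma \ref{MAINLEMMA} to
$(w,x)$, and call the resulting constants $M',C'$. For large $n$,
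\[
M'\epsilon_n=\|M's_nx\|\leq C'\|s_nw\|\leq C'|\eta_n-\lambda\epsilon_n|.
\]
Dividing by $\epsilon_n$ and letting $n\to\infty$ gives $M'\leq0$, a
contradiction.
\end{proof}

\begin{rem}
The same proof works with any three distinct primes in place of $2,3,5$. It
does not answer Yu's question whether $\times2,\times3$ alone suffice. In that
case only powers of $3$ fix a point of order $2^k$, so Theorem \ref{FUR} no
longer applies to the fibre over it.
\end{rem}

\end{document}
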